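# Partial Fractions, Contiguous Relations and the Gupta–Masson Continued Fraction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gupta and Masson evaluated a seven-parameter $q$-continued fraction in terms of nonterminating, balanced, very-well-poised ${}_{10}\phi_9$ series. We give a short, self-contained proof of their theorem. Its algebraic part consists of two instances of one partial fraction identity. With five poles, the identity telescopes to the required contiguous relation. With six poles, it is the reflection symmetry of the recurrence, which was originally checked by computer. Two elementary estimates and a pair of linear equations then give the value of the fraction. No summation formula, transformation formula or integral evaluation is used.

## 1. Introduction

**Background:** Watson [10] found a $q$-analogue of the continued fraction in Entry 40 of Chapter 12 of Ramanujan's second notebook. This was extended by Gupta and Masson [4] and by Masson [6]. The general result, with seven free parameters besides $q$, is Theorem 3.1 of Gupta and Masson [5]. It expresses the fraction through a combination $\Phi$ of two ${}_{10}\phi_9$ series.

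The proof in [5] has three stages. First, a three-term contiguous relation for $\Phi$ is obtained from a chain of simpler relations and Bailey's four-term ${}_{10}\phi_9$ transformation, with separate cases according to the distinguished parameter. Second, a reflection of the parameters gives another solution of the resulting recurrence. This rests on a polynomial identity of degree 14, verified with MAPLE. Third, a minimal solution is constructed and Pincherle's theorem is applied.

Later work has clarified the algebra. Spiridonov and Zhedanov [9] extended the terminating contiguous relations to elliptic series. Van de Bult, Rains and Stokman [2] gave simpler proofs of contiguous relations for $\Phi$. They represent it by a contour integral and use Weyl group symmetries derived from the Nassrallah–Rahman integral.

The work closest to ours is that of Rains and Spiridonov [7, §4]. They obtain recurrences for elliptic hypergeometric integrals without a transformation formula, by expanding in partial fractions a function whose integral vanishes. Our Lemma 2.2 adapts that idea to series. It is also an instance of creative telescoping [13] and of Aomoto's method for Jackson integrals [1].

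**Results:** We prove Theorem 3.1 of [5] in full. It appears below as Theorem 3.4.

In Section 2 we apply a classical partial fraction identity twice. The first application gives the contiguous relation directly, with no intermediate relations and no cases. The second shows that the degree 14 identity is the same partial fraction identity with one more pole: each of its sides is a sum of three residues.

In Section 3 we find the limits of the two solutions and recover from them the limits of the numerators and denominators of the fraction. This replaces Pincherle's theorem. It also supplies the analytic continuation of the ${}_8\phi_7$ series in the answer, so only one limit of $\Phi$ has to be computed, in a region where the estimate is easy.

The other solutions and identities of [5] are not needed, and we do not treat them. For the associated biorthogonal rational functions see Wilson [12] and Rosengren [8].

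**Notation:** Fix $q$ with $0<|q|<1$. For $k=0,1,\dots,\infty$ put $(x)_k=\prod_{0\le j<k}(1-xq^j)$ and $(x_1,\dots,x_m)_k=(x_1)_k\cdots(x_m)_k$, and let

$$
{}_{m+3}W_{m+2}(a;x_1,\dots,x_m;z)=\sum_{k=0}^\infty\frac{1-aq^{2k}}{1-a}\,\frac{(a,x_1,\dots,x_m)_k}{(q,aq/x_1,\dots,aq/x_m)_k}\,z^k .
$$

The parameters $a,b,\dots,h$ are nonzero complex numbers subject to the balance condition

$$
bcdefgh=a^3q^2. \tag{1.1}
$$

The symbol $\prod_p$ always denotes a product over the five parameters $p=b,c,d,e,f$. The function called $\Phi^{(g)}$ in [5] is

$$
\begin{aligned}
\Phi={}&{}_{10}W_9(a;b,c,d,e,f,g,h;q)\\
&+\frac{(aq,g/a,h,gq/h)_\infty}{(g^2q/a,a/g,aq/h,gh/a)_\infty}\prod_p\frac{(p,gq/p)_\infty}{(aq/p,gp/a)_\infty}\;
{}_{10}W_9\Big(\frac{g^2}{a};g,\frac{gb}{a},\dots,\frac{gf}{a},\frac{gh}{a};q\Big).
\end{aligned}\tag{1.2}
$$

We use two operations on the parameters, both of which preserve (1.1). The *shift* replaces $(g,h)$ by $(g_n,h_n)=(gq^n,hq^{-n})$. A subscript $n$ on any of the functions $A,B,C,M,T,\tau,\Phi$ denotes this replacement. The *reflection*, denoted by a star, is the involution

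$$
(a,b,c,d,e,f,g,h)\longmapsto\Big(\frac qa,\frac qb,\frac qc,\frac qd,\frac qe,\frac qf,\frac qh,\frac qg\Big). \tag{1.3}
$$

The shift and the reflection commute.

Solving (1.1) for $g$ identifies the parameter space with $(\mathbb C\setminus\{0\})^7$. Our calculations require the nonvanishing of certain factors $1-uq^j$, where $j\in\mathbb Z$ and $u$ runs through a finite set of nonconstant monomials in the parameters. We take this set to be closed under reflection, and call a point *generic* if none of these factors vanishes. The excluded points form a locally finite union of hypersurfaces, so the generic set is open, dense and connected. Parameters are generic unless we say otherwise. This restriction is removed in Theorem 3.4.

## 2. A Contiguous Relation and Its Symmetry

The following identity is the trigonometric case of a classical identity for the Weierstrass sigma function [11, §20.53].

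**Lemma 2.1.** *Suppose that $\prod_{j=1}^m u_jw_j=1$ and that $w_1,\dots,w_m$ are distinct. Then*

$$
\sum_{k=1}^m R(w_k)=0,\qquad\text{where}\qquad R(w_k)=\frac{\prod_{j}(1-u_jw_k)}{\prod_{j\ne k}(1-w_k/w_j)}.
$$

**Proof.** The function $\prod_j(1-u_jw)/(1-w/w_j)$ tends to $1$ as $w\to\infty$, so it equals $1+\sum_kR(w_k)/(1-w/w_k)$. Put $w=0$. ∎

The coefficients of the contiguous relation are

$$
\begin{aligned}
A&=\frac{(1-g)(1-g/a)\prod_p(1-aq/ph)}{(1-g/h)(1-gq/h)(1-aq/h)},\\[2pt]
B&=\frac{q(1-1/h)(1-a/h)\prod_p(1-pg/aq)}{(1-g/h)(1-g/hq)(1-g/aq)},\\[2pt]
C&=\frac{g}{ah}\,\frac{(1-gh/aq)\prod_p(1-p)}{(1-aq/h)(1-g/aq)}.
\end{aligned}\tag{2.1}
$$

Here and below, $x/yz$ means $x/(yz)$. By (1.1),

$$
\prod_p(1-pw)=-\frac{a^3q^2w^5}{gh}\prod_p\Big(1-\frac1{pw}\Big). \tag{2.2}
$$

Put

$$
\mu=\frac ga-\frac qh,\qquad \rho=\frac{\prod_p(1-ph/aq)}{(1-h/g)(1-h/aq)}.
$$

Using (2.2) at $w=h/aq$ and at $w=g/aq$, we can rewrite (2.1) as

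$$
A=\frac{aq}{h}\,\frac{(1-g)(1-g/a)}{g-h/q}\,\rho,\qquad
B=\frac gh\,A\big|_{g\leftrightarrow h},\qquad
C=\frac{\mu\prod_p(1-p)}{(1-aq/g)(1-aq/h)}. \tag{2.3}
$$

Both series in (1.2) are sums of values of a single function, as in the $q$-integral form of $\Phi$ [3, §2.12]. Let

$$
T(t)=t(1-at^2)\,\frac{(qt,aqt/g,aqt/h)_\infty}{(at,gt,ht)_\infty}\prod_p\frac{(aqt/p)_\infty}{(pt)_\infty},\qquad \tau(t)=\frac{T(t)}{T(1)}.
$$

Then $\tau(q^k)$ is the $k$th term of the first series in (1.2), and $\tau(gq^k/a)/\tau(g/a)$ is the $k$th term of the second. The coefficient of the second series is $-\tau(g/a)$, because

$$
\frac{(g/a)_\infty}{(a/g)_\infty}=-\frac ga\,\frac{(gq/a)_\infty}{(aq/g)_\infty}.
$$

For $k<0$, both $\tau(q^k)$ and $\tau(gq^k/a)$ vanish. Hence

$$
\Phi=\sum_{t\in q^{\mathbb Z}}\tau(t)-\sum_{t\in (g/a)q^{\mathbb Z}}\tau(t). \tag{2.4}
$$

The sums converge since $\tau(t)=O(t)$ as $t\to0$. Neither set of summation is changed by the shift.

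**Lemma 2.2.** *Let*

$$
G(t)=\frac{(t,aqt/g,aqt/h)_\infty}{(at,gt/q,ht/q)_\infty}\prod_p\frac{(at/p)_\infty}{(pt)_\infty}.
$$

*Then, as meromorphic functions of $t$,*

$$
A(\tau_1-\tau)+B(\tau_{-1}-\tau)-C\tau=\frac{\mu}{T(1)}\big(G(t)-G(qt)\big). \tag{2.5}
$$

**Proof.** Apply Lemma 2.1 with

$$
(u_j)=(b,c,d,e,f),\qquad (w_j)=\Big(t,\ \frac1{at},\ 1,\ \frac h{aq},\ \frac g{aq}\Big).
$$

Its hypothesis is (1.1). Write $\lambda=(1-t)(1-at)/t$. Using (2.2) in the second line and (2.3) in the third, we find

$$
\begin{aligned}
\lambda R(t)&=\frac{(1-at)\prod_p(1-pt)}{t(1-at^2)(1-aqt/g)(1-aqt/h)}=\frac{G(qt)}{T(t)},\\[2pt]
\lambda R(1/at)&=-\frac{(1-t)\prod_p(1-at/p)}{t(1-at^2)(1-gt/q)(1-ht/q)}=-\frac{G(t)}{T(t)},\\[2pt]
\mu\lambda R(1)&=-C.
\end{aligned}
$$

Next,

$$
\begin{aligned}
\frac{\tau_1}{\tau}-1&=\frac{(1-gt)(1-at/g)(1-h/q)(1-aq/h)}{(1-g)(1-a/g)(1-ht/q)(1-aqt/h)}-1\\[2pt]
&=-\frac{\mu\,(g-h/q)\,(1-t)(1-at)}{(1-g)(1-g/a)(1-ht/q)(1-aqt/h)}.
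\end{aligned}
$$

Indeed, the difference has a quadratic numerator which vanishes at $t=1$ and $t=1/a$, and its constant factor is found by putting $t=0$. Since

$$
R(h/aq)=-\frac{aq}{h}\,\frac{\rho\,t}{(1-ht/q)(1-aqt/h)},
$$

the first formula in (2.3) gives

$$
\mu\lambda R(h/aq)=A\,(\tau_1/\tau-1).
$$

Interchanging $g$ and $h$ turns $\mu$ into $(h/g)\mu$, $A$ into $(h/g)B$ and $\tau_1$ into $\tau_{-1}$. Therefore

$$
\mu\lambda R(g/aq)=B\,(\tau_{-1}/\tau-1).
$$

The five values of $R$ sum to zero. Multiplying their sum by $\mu\lambda\tau$ gives (2.5). ∎

**Theorem 2.3** ([5, Theorem 2.4], with $g$ distinguished)**.**

$$
A\Phi_1-(A+B+C)\Phi+B\Phi_{-1}=0. \tag{2.6}
$$

**Proof.** Sum (2.5) over either of the two sets in (2.4). For $k<0$ we have $G(q^k)=G(gq^k/a)=0$, while $G(0)=1$. So in both cases the right side telescopes to $-\mu/T(1)$. Subtract the two results. ∎

**Theorem 2.4.** *The quantities $A+B+C$ and $A_{-1}B$ are invariant under the reflection* (1.3).

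**Proof.** We have

$$
A_{-1}B=\frac{q(1-g/q)(1-1/h)\prod_p(1-a/ph)(1-pg/aq)}{(1-g/h)(1-g/hq)^2(1-g/hq^2)}.
$$

The reflection fixes $g/h$, interchanges $g/q$ with $1/h$, and interchanges $a/ph$ with $pg/aq$. Thus $A_{-1}B$ is invariant.

For the sum, apply Lemma 2.1 with

$$
(u_j)=\Big(b,c,d,e,f,\frac{aq}{gh}\Big),\qquad (w_j)=\Big(\frac h{aq},\ \frac g{aq},\ 1,\ \frac ga,\ \frac ha,\ \frac1q\Big).
$$

Its hypothesis is again (1.1). Put $E=(1-q)(1-g/a)(1-a/h)$. By (2.3),

$$
\begin{aligned}
R(h/aq)&=\frac{\rho\,(1-1/g)}{(1-h/gq)(1-1/q)(1-h/a)}=-\frac AE,\\[2pt]
R(1)&=\frac{(1-aq/gh)\prod_p(1-p)}{(1-aq/h)(1-aq/g)(1-a/g)(1-a/h)(1-q)}=-\frac CE.
\end{aligned}
$$

Interchanging $g$ and $h$ multiplies $E$ by $h/g$, so the first line also gives $R(g/aq)=-B/E$.

The reflection sends $u_j$ to $q/u_j$ and $w_k$ to $1/(qw_{k+3})$, with indices taken modulo 6. Hence, with $l=k+3$,

$$
R(w_k)^*=\frac{\prod_j(1-1/u_jw_l)}{\prod_{j\ne l}(1-w_j/w_l)}=-\frac{R(w_l)}{\prod_ju_jw_j}=-R(w_l).
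$$

Since $E^*=E$, the last three values of $R$ are $A^*/E$, $B^*/E$ and $C^*/E$. Lemma 2.1 now reads $A+B+C=A^*+B^*+C^*$. ∎

## 3. Two solutions of the recurrence and the continued fraction

Consider the recurrence

$$
Z_{n+1}-a_nZ_n+b_nZ_{n-1}=0,\qquad a_n=A_n+B_n+C_n,\quad b_n=A_{n-1}B_n. \tag{3.1}
$$

Define

$$
M=\frac{(g/h,aq/h)_\infty}{(g,g/a)_\infty\prod_p(aq/ph)_\infty},\qquad X_n=M_n\Phi_n,
$$

and

$$
W={}_8W_7(a;b,c,d,e,f;\sigma),\qquad \sigma=\frac{gh}{a}=\frac{a^2q^2}{bcdef}.
$$

The series $W$ converges for $|\sigma|<1$. Elsewhere $W$ denotes its analytic continuation, whose existence will come out of the proof of Theorem 3.4. Note that $W$ depends only on $a,b,\dots,f$, and that $\sigma^*=q/\sigma$.

To compare with [5], put $s=a^3q^3/bcdef$, so that $g_n=sq^{n-1}/h$. Then (3.1) is equation (3.2) there, and

$$
X_n=X_n^{(1),\,sq^{n-1}/h},\qquad X_n^*=X_n^{(2),\,q^{n+1}/h},\qquad W=W_1,\qquad W^*=W_2 .
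$$

**Lemma 3.1.** *Both $X_n$ and $X_n^*$ satisfy* (3.1).

**Proof.** We have $M_{n+1}=A_nM_n$. Shifting (2.6) by $n$ and multiplying by $M_n$ therefore gives (3.1) for $X_n$. By Theorem 2.4, the reflection leaves $a_n$ and $b_n$ unchanged. ∎

**Limits of the solutions**

Let $P_n$ and $Q_n$ satisfy (3.1) for $n\ge1$, with

$$
P_0=0,\quad P_1=1,\qquad Q_0=1,\quad Q_1=a_0.
$$

Then $P_n/Q_n$ is the $n$th approximant of the continued fraction

$$
\cfrac{1}{a_0-\cfrac{b_1}{a_1-\cfrac{b_2}{a_2-\cdots}}}\,. \tag{3.2}
$$

The next lemma is a standard perturbation estimate.

**Lemma 3.2.** *Near any point, generic or not, at which $a_n$ $(n\ge0)$ and $b_n$ $(n\ge1)$ are holomorphic, the limits $P=\lim P_n$ and $Q=\lim Q_n$ exist and are holomorphic.*

**Proof.** Both $g_n$ and $1/h_n$ are $O(|q|^n)$, and $g_nh_n$ is constant. So (2.1) gives

$$
a_n=1+q+O(|q|^n),\qquad b_n=q+O(|q|^n).
$$

These estimates, and those below, are uniform near the given point.

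Let $Z_n$ be $P_n$ or $Q_n$, and put $y_n=Z_n-qZ_{n-1}$ and $z_n=Z_n-Z_{n-1}$. Then

$$
y_{n+1}=y_n+\varepsilon_n,\qquad z_{n+1}=qz_n+\varepsilon_n,
$$

where $\varepsilon_n=(a_n-1-q)Z_n-(b_n-q)Z_{n-1}$. Let $m_n=\max(|y_n|,|z_n|)$. Since $(1-q)Z_n=y_n-qz_n$ and $(1-q)Z_{n-1}=y_n-z_n$, there is a constant $K$ with $|\varepsilon_n|\le K|q|^nm_n$. Thus $m_{n+1}\le(1+K|q|^n)m_n$, and $m_n$ is bounded. It follows that $\varepsilon_n=O(|q|^n)$ and $z_n=O(n|q|^n)$. Hence $Z_n$ converges uniformly. ∎

**Lemma 3.3.** *If $|\sigma|<|q|$, then $X_n\to W$ as $n\to\infty$.*

**Proof.** Since $M_n\to1$, we must show that $\Phi_n\to W$. For $n\ge0$ and $0\le k\le\infty$ put

$$
\Gamma_{n,k}=\frac{(h_n)_k}{(aq/g_n)_k}=\prod_{-n\le j<k-n}\gamma_j,\qquad \gamma_j=\frac{1-hq^j}{1-aq^{j+1}/g}.
$$

As $j\to-\infty$ we have $\gamma_j\to\sigma/q$, which has modulus less than $1$. As $j\to+\infty$ we have $\gamma_j=1+O(|q|^j)$. Therefore

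$$
|\Gamma_{n,k}|\le\prod_{j\in\mathbb Z}\max(1,|\gamma_j|)<\infty
$$

for all $n$ and $k$. Also, $\Gamma_{n,k}\to(\sigma/q)^k$ as $n\to\infty$ for each finite $k$.

The terms of the first sum in (2.4) for $\Phi_n$ are

$$
\tau_n(q^k)=q^k\,\Gamma_{n,k}\,\frac{(g_n)_k}{(aq/h_n)_k}\,\frac{1-aq^{2k}}{1-a}\,\frac{(a)_k}{(q)_k}\prod_p\frac{(p)_k}{(aq/p)_k}.
$$

This is $O(|q|^k)$ uniformly in $n$, and it tends to the $k$th term of $W$. By dominated convergence the first sum tends to $W$.

In the second sum $t=g_nq^k/a$ with $k\ge0$. Two of the infinite products in $T_n(t)$ are then $(q^{k+1})_\infty$ and $(\sigma q^k)_\infty$. All the others have arguments that tend to $0$ as $n\to\infty$, uniformly in $k$. Thus $T_n(t)=O(|q|^{n+k})$. Moreover

$$
\frac1{T_n(1)}=\Gamma_{n,\infty}\,\frac{(aq,g_n)_\infty}{(q,aq/h_n)_\infty}\prod_p\frac{(p)_\infty}{(aq/p)_\infty}
$$

is bounded. So the second sum is $O(|q|^n)$. ∎

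**Theorem 3.4** (Gupta and Masson [5, Theorem 3.1])**.** *With $a_n$ and $b_n$ as in* (3.1),

$$
\cfrac{1}{a_0-\cfrac{b_1}{a_1-\cfrac{b_2}{a_2-\cdots}}}
=\frac{W^*X_0-WX_0^*}{b_0\,(W^*X_{-1}-WX_{-1}^*)}. \tag{3.3}
$$

*This holds wherever the formula is defined. Precisely, take any point, generic or not, at which $a_n$ $(n\ge0)$, $b_n$ $(n\ge1)$, $W$, $W^*$, $X_0$, $X_0^*$, $b_0X_{-1}$ and $b_0X_{-1}^*$ are holomorphic, and at which the right side is not $0/0$. Then the fraction converges to the right side in $\mathbb C\cup\{\infty\}$. Neither the numerator nor the denominator of the right side vanishes identically.*

**Proof.** By Lemma 3.1,

$$
X_n=X_0Q_n-b_0X_{-1}P_n\qquad(n\ge0),
$$

since the two sides agree for $n=0$ and $n=1$. Letting $n\to\infty$ and using Lemmas 3.2 and 3.3, we obtain

$$
W=X_0Q-b_0X_{-1}P \tag{3.4}
$$

at generic points with $|\sigma|<|q|$. The right side of (3.4) is holomorphic on the whole generic set, which is connected. It is therefore the analytic continuation of $W$, and (3.4) holds at every generic point. The reflection fixes $b_0$, $P$ and $Q$ by Theorem 2.4, so we also have

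$$
W^*=X_0^*Q-b_0X_{-1}^*P. \tag{3.5}
$$

Put $\Delta=b_0(X_{-1}X_0^*-X_0X_{-1}^*)$. Eliminating first $Q$ and then $P$ from (3.4) and (3.5) gives

$$
W^*X_0-WX_0^*=\Delta P,\qquad b_0(W^*X_{-1}-WX_{-1}^*)=\Delta Q. \tag{3.6}
$$

By continuity, (3.6) holds at every point allowed in the theorem. At such a point the two left sides are not both zero, so $\Delta\ne0$ and $(P,Q)\ne(0,0)$. Hence $P_n/Q_n\to P/Q$, and $P/Q$ is the right side of (3.3).

This includes terminating fractions. If $N\ge1$ is the first index with $b_N=0$, then $(P_n,Q_n)$ is a multiple of $(P_N,Q_N)$ for all $n\ge N$, so $P/Q=P_N/Q_N$.

For the last assertion, take $b=1$ and $c=q$, and choose $a,d,e,f$ in general position with $|q|<|\sigma|<1$. Both $W$ and $W^*$ are then convergent series. Since $b=1$ and $q/c=1$, we have $\Phi=\Phi^*=W=W^*=1$, and the numerator of (3.3) is $M-M^*$. Regard this as a function of $h$, with $g$ determined by (1.1). Then

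$$
M^*=\frac{(g/h,gq/a)_\infty}{(q/h,a/h)_\infty\prod_p(pg/a)_\infty}
$$

has a pole at $h=q$, and $M$ does not. So the numerator is not identically zero. The denominator is $b_0$ times the numerator shifted by $-1$, so it is not identically zero either. ∎

**Remark.** Since $b_0M_{-1}=BM$ and $b_0^*=b_0$, the right side of (3.3) equals

$$
\frac{W^*M\,\Phi-W\,M^*\Phi^*}{W^*BM\,\Phi_{-1}-W\,B^*M^*\Phi_{-1}^*}.
$$

Writing out $M$, $M^*$, $B$ and $B^*$ and cancelling the common factor $(g/h)_\infty$ gives the expanded form displayed in [5, (3.32)].
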